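\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{construction}[thm]{Construction}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb P}

\title{The size of hypergraphs with Berge paths through every vertex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a set $S$ of vertices of a hypergraph can be partitioned into $k$ disjoint Berge paths, then at least $|S|-k$ edges meet $S$ in two or more vertices. Conjectures of Kostochka, Lavrov, Luo and Zirlin, of Salia, and of Lavrov and Vandenbussche assert that Hall-type conditions of this kind, imposed on all $S$, are also sufficient.

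We prove that the condition forces the sharp inequality $\sum_v 2^{-d(v)}\le k$. The proof counts the zeros of a system of polynomials by B\'ezout's theorem. It gives, for all $n\ge k$, the exact minimum size of an $n$-vertex hypergraph in which every vertex set can be partitioned into at most $k$ Berge paths. It also shows that the sparsest double Hall hypergraphs and the sparsest super-pancyclic hypergraphs have $n\log_2 n+O(n)$ incidences, closing a factor-two gap left by Bar\'at, Grzesik, Jung, Nagy and P\'alv\"olgyi. Finally, we disprove the directed and alternating versions of the conjectures proposed by those authors, and we answer their question on points and lines. The undirected conjectures remain open.
\end{abstract}

\section{Introduction}
One of the basic sufficient conditions for covering a graph by few paths bounds the independence number $\alpha(G)$.

\begin{thm}[Gallai--Milgram~\cite{GM}]
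The vertex set of a graph or digraph $G$ can be partitioned into at most $\alpha(G)$ paths.
\end{thm}

Disjoint unions of cliques show that the bound is tight. Since independence numbers do not grow when vertices are deleted, the theorem is really a characterization: every induced subgraph of $G$ can be partitioned into at most $k$ paths if and only if $\alpha(G)\le k$. In particular, the fewest edges that an $n$-vertex graph with this property can have is given by Tur\'an's theorem, and is about $n^2/(2k)$ for fixed $k$.

We solve the corresponding extremal problem for hypergraphs.

\subsection{Berge paths and the double Hall property}
Our hypergraphs have at least one vertex. They need not be uniform and may have repeated edges. The degree of a vertex $v$ is denoted $d(v)$, and the {\em size} of $H$ is its number of incidences,
\[\|H\|=\sum_{e\in E(H)}|e|=\sum_{v\in V(H)}d(v).\]
This is the number of edges in the incidence bipartite graph of $H$.

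A {\em Berge path} with vertex set $\{v_1,\dots,v_s\}$ consists of these $s\ge1$ distinct vertices and distinct edges $e_1,\dots,e_{s-1}$ with $\{v_i,v_{i+1}\}\subseteq e_i$. For $s\ge2$, adding a further edge that contains $v_s$ and $v_1$ gives a {\em Berge cycle}. Berge paths are {\em disjoint} if their vertex sets are disjoint and they use different edges. We call $H$ {\em hereditarily $k$-traceable} if every nonempty $S\subseteq V(H)$ is the union of the vertex sets of at most $k$ disjoint Berge paths. It is {\em super-pancyclic} if every $S$ with $|S|\ge3$ is the vertex set of a Berge cycle.

A basic way to rule out long Berge paths is to count the elements that can be interior to one. For instance, the extremal hypergraphs found by Li and Luo~\cite{LL} for the connected Tur\'an problem have too few vertices of degree at least two. Applying the same count to edges leads to the following definitions. For $S\subseteq V(H)$, let $\Lambda(S)$ be the collection of edges $e$ with $|e\cap S|\ge2$. The {\em deficiency} of $H$ is
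\[\df(H)=\max_{S\subseteq V(H)}\bigl(|S|-|\Lambda(S)|\bigr).\]
Single vertices show that $\df(H)\ge1$. If $k$ disjoint Berge paths partition $S$, then they use $|S|-k$ edges, all in $\Lambda(S)$. So a hereditarily $k$-traceable hypergraph has deficiency at most $k$.

A hypergraph on at least two vertices has the {\em double Hall property} if $|\Lambda(S)|\ge|S|$ whenever $|S|\ge2$. Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ} conjectured that a slightly weaker condition characterizes super-pancyclic hypergraphs. Their conjecture implies the first statement below, which implies the second.

\begin{conj}[Salia~\cite{Salia}]\label{conj:S}
A hypergraph with the double Hall property has a Berge cycle through all of its vertices.
\end{conj}

\begin{conj}[Lavrov, Vandenbussche~\cite{LV}]\label{conj:LV}
Every hypergraph $H$ is hereditarily $\df(H)$-traceable.
\end{conj}

Conjecture~\ref{conj:S} was verified for at most seven vertices by Chen, Lavrov, Ma, Su and Vandenbussche~\cite{CLMSV}. Conjecture~\ref{conj:LV} is known when the incidence graph is a forest or has maximum degree three~\cite{LV}. Bar\'at, Grzesik, Jung, Nagy and P\'alv\"olgyi~\cite{BGJNP} showed that the double Hall property gives a partition into disjoint Berge cycles. They also studied how sparse such a hypergraph can be.

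\begin{thm}[Bar\'at, Grzesik, Jung, Nagy, P\'alv\"olgyi~\cite{BGJNP}]\label{thm:B}
If $H$ has $n$ vertices, no empty edges, and the double Hall property, then $\|H\|\ge\frac12 n\log_2n+|E(H)|$. If $n\ge2$ is a power of two, there is such a hypergraph with $\|H\|=n\log_2n+n$.
\end{thm}

Their example has $n$ edges and comes from a binary tree; see Construction~\ref{con:tree}. The lower bound uses a random bipartition of the vertices, and the factor $\frac12$ is the probability that an edge of size two is split.

The same paper proposes a directed version of the conjectures. Let $D$ be a bipartite digraph with parts $A$ and $B$. For $S\subseteq A$, let $N^{\leftrightarrow}(S)$ be the set of vertices of $B$ with both an in-neighbor and an out-neighbor in $S$. The problem is whether the condition
\begin{equation}\label{eq:dir}
|N^{\leftrightarrow}(S)|\ge|S|-1\qquad\text{for all }S\subseteq A
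\end{equation}
guarantees a directed path containing $A$. The authors also pose it for alternating paths in red--blue bipartite graphs, and for points and directed lines in the plane.

\section{Main Theorem and proof discussion}

Our main result bounds the degrees of a hypergraph in terms of its deficiency.

\begin{thm}\label{thm:main}
Every hypergraph $H$ satisfies
\[\sum_{v\in V(H)}2^{-d(v)}\le\df(H).\]
\end{thm}

Equality holds for the following family, which for $k=1$ is the construction of~\cite{BGJNP} with one edge removed.

\begin{construction}\label{con:tree}
Take a forest of $k$ rooted trees in which every non-leaf node has a left and a right child; a tree may be a single leaf. The vertices of $H$ are the leaves. Each non-leaf node gives one edge, consisting of the leaves below it.
\end{construction}

Here $d(v)$ is the depth of $v$, so $\sum_v2^{-d(v)}=k$. Given $S$, list its vertices in each tree from left to right, and join consecutive ones by the edge of their lowest common ancestor. A node can only join the last vertex of $S$ below its left child to the first one below its right child, so no edge is used twice. Hence $H$ is hereditarily $k$-traceable.

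Theorem~\ref{thm:main} has the form of Kraft's inequality for prefix codes~\cite{Kraft} and of Hansel's lemma on covering a complete graph by bipartite graphs~\cite{Hansel}. Those are proved by choosing one of two sides at random for each node or bipartite graph. In our setting an edge does not come with two sides, and we use a different argument.

For $n\ge k\ge1$, put
\[h(n,k)=(q+2)n-2^{q+1}k,\qquad\text{where } q=\lfloor\log_2(n/k)\rfloor .\]

\begin{cor}\label{cor:exact}
Let $n\ge k\ge1$. The minimum size of an $n$-vertex hypergraph of deficiency at most $k$ is $h(n,k)$. So is the minimum size of an $n$-vertex hereditarily $k$-traceable hypergraph.
\end{cor}

Thus the two classes that Conjecture~\ref{conj:LV} predicts to be equal have the same extremal function. For cycles we find that the upper bound in Theorem~\ref{thm:B} is asymptotically correct.

\begin{cor}\label{cor:cycle}
For $n\ge3$, the minimum size of an $n$-vertex hypergraph with the double Hall property lies between $h(n,1)$ and $h(n,1)+n$. The same holds for super-pancyclic hypergraphs. In particular, both minima are $n\log_2n+O(n)$.
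\end{cor}

Our second theorem settles the directed problem. A bipartite digraph is {\em semicomplete} if every two vertices in different parts are joined by at least one arc.

\begin{thm}\label{thm:dir}
Let $D$ range over bipartite digraphs with parts $A\neq\emptyset$ and $B$ that satisfy~\eqref{eq:dir}.
\begin{enumerate}
\item There is such a $D$, with $|A|=4$ and no directed $2$-cycle, in which no directed path contains $A$.
\item For every $t\ge1$ there is such a $D$, with $|A|=4t$, in which every directed path misses at least $|A|/8$ vertices of $A$.
\item If $D$ is acyclic or semicomplete, then some directed path contains $A$.
\end{enumerate}
\end{thm}

Part 1 also refutes the alternating version, and part 3 answers the question on points and lines. We give the details in Section~\ref{sec:dir}.

\subsection{Proof outline}
Suppose first that $\df(H)=1$. We assign a variable to each of the $n$ vertices. To each edge we assign a generic combination of the monomials $x_ux_v$, where $u,v$ are distinct vertices of that edge. The points of projective space with support $S$ form a set of dimension $|S|-1$, and each edge of $\Lambda(S)$ imposes a nontrivial equation on it. So the Hall-type condition ensures that the system has only finitely many solutions.

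If there are exactly $n-1$ edges, then there are $2^{n-1}$ solutions, counted with multiplicity. The coordinate point of each vertex $v$ is one of them. Every equation whose edge avoids $v$ vanishes there to second order, so this point has multiplicity at least $2^{n-1-d(v)}$. Summing over $v$ gives the theorem in this case.

Surplus edges are handled by passing to linear combinations of the equations. Deficiency $k>1$ is handled by adding equations of degrees $2,3,\dots,k$, which together cost a factor of exactly $k$. For this reason we prove a statement that allows equations of different degrees.

\subsection{Tools and Lemmas}
We work in complex projective space $\PP^{n-1}$. A {\em form} is a homogeneous polynomial in $x_1,\dots,x_n$, and $Z(f_1,\dots,f_s)$ is the set of common zeros of the forms $f_1,\dots,f_s$. The empty set has dimension $-\infty$. We use the standard fact that $s\le n-1$ forms of positive degree have a common zero set of dimension at least $n-1-s$.

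The order $\ord_p(f)$ of a nonzero form $f$ at a point $p$ is the lowest degree of a term in its expansion in affine coordinates centered at $p$. We need B\'ezout's theorem and the usual lower bound for intersection multiplicities; see~\cite[Section 8.4 and Corollary 12.4]{Fulton}.

\begin{thm}[B\'ezout]\label{thm:bez}
Let $n\ge2$, and let $g_1,\dots,g_{n-1}$ be forms of degree $N\ge1$ with finitely many common zeros in $\PP^{n-1}$. For a common zero $p$, let $I_p$ be the dimension of the quotient of the local ring at $p$ by the ideal that the $g_j$ generate. Then
\[\sum_p I_p=N^{n-1}\qquad\text{and}\qquad I_p\ge\prod_{j=1}^{n-1}\ord_p(g_j).\]
\end{thm}

Note that $I_p$ depends only on the linear span of $g_1,\dots,g_{n-1}$. All of our generic choices come from one standard observation.

\begin{lem}\label{lem:cut}
Let $X_1,\dots,X_s$ be locally closed subsets of $\PP^{n-1}$, and let $L$ be a vector space of forms of one degree with no common zero on $X_1\cup\dots\cup X_s$. Then some $f\in L$ satisfies $\dim(X_j\cap Z(f))\le\dim X_j-1$ for every $j$.
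\end{lem}

\begin{proof}
Pick a point on each irreducible component of each $X_j$. The forms in $L$ that vanish at one of these points make up a proper subspace. Finitely many proper subspaces do not cover $L$, so some $f\in L$ is nonzero at all the chosen points. Then $Z(f)$ meets every component in a proper closed subset.
\end{proof}

For Theorem~\ref{thm:dir} we use the following special case of a theorem on semicomplete multipartite digraphs.

\begin{thm}[Gutin~\cite{Gutin}]\label{thm:gutin}
If the vertex set of a semicomplete bipartite digraph can be partitioned into one directed path and any number of directed cycles, then the digraph has a directed Hamiltonian path.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}

Let $\mathcal G$ be a family of subsets of a set $V$. We say that $\mathcal G$ {\em appears in} $S\subseteq V$ if some member of $\mathcal G$ is contained in $S$, and that $\mathcal G$ {\em touches} $v\in V$ if some member of $\mathcal G$ contains $v$.

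\begin{thm}\label{thm:gen}
Let $V$ be a finite nonempty set and $k$ a positive integer. For $1\le i\le m$, let $\mathcal G_i$ be a nonempty family of $t_i$-element subsets of $V$, where $t_i\ge2$. Suppose that for every $S\subseteq V$ there are at least $|S|-k$ indices $i$ for which $\mathcal G_i$ appears in $S$. Then
\[\sum_{v\in V}\ \prod_{i:\ \mathcal G_i\text{ touches }v}\Bigl(1-\frac1{t_i}\Bigr)\le k.\]
\end{thm}

To deduce Theorem~\ref{thm:main}, take one family for each edge $e$ with $|e|\ge2$, consisting of all pairs in $e$. This family appears in $S$ exactly when $e\in\Lambda(S)$, so the hypothesis holds with $k=\df(H)$. At most $d(v)$ families touch $v$, so the term of $v$ is at least $2^{-d(v)}$.

We now prove Theorem~\ref{thm:gen}. Let $V=\{1,\dots,n\}$, and let $w(v)$ denote the product corresponding to $v$. Since $w(v)\le1$, we may assume $n>k$.

\begin{claim}\label{cla:k1}
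It suffices to treat the case $k=1$.
\end{claim}

\begin{proof}
For each $j=2,\dots,k$, add the family of all $j$-element subsets of $V$. Exactly $\min\{|S|,k\}-1$ of the new families appear in a nonempty set $S$. If $|S|\le k$, this number is $|S|-1$. If $|S|>k$, then at least $(|S|-k)+(k-1)$ old and new families appear. So the enlarged system satisfies the hypothesis with $1$ in place of $k$.

Every new family touches every vertex. Hence each $w(v)$ is multiplied by $\prod_{j=2}^k(1-1/j)=1/k$, and the inequality for the enlarged system is the required one.
\end{proof}

From now on $k=1$ and $n\ge2$. Taking $S=V$ shows that $m\ge n-1$. Let $L_i$ be the span of the monomials $\prod_{u\in R}x_u$ with $R\in\mathcal G_i$.

\begin{claim}\label{cla:finite}
There are nonzero forms $f_i\in L_i$, for $1\le i\le m$, such that $Z(f_1,\dots,f_m)$ is finite.
\end{claim}

\begin{proof}
For nonempty $S\subseteq V$, let $T_S$ be the set of points whose nonzero coordinates are exactly those indexed by $S$. These locally closed sets partition $\PP^{n-1}$, and $\dim T_S=|S|-1$. If $\mathcal G_i$ appears in $S$, then one of the monomials spanning $L_i$ has no zero on $T_S$.

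Choose $f_1,\dots,f_m$ in turn. At step $i$, apply Lemma~\ref{lem:cut} to $L_i$ and the sets $T_S\cap Z(f_1,\dots,f_{i-1})$, over all $S$ in which $\mathcal G_i$ appears. We may take $f_i\ne0$: this is automatic if one of these sets is nonempty, and otherwise any form in $L_i$ will do.

For each $S$, the bound on the dimension drops by one at no fewer than $|S|-1$ steps. Thus $T_S\cap Z(f_1,\dots,f_m)$ has dimension at most $0$, and is finite.
\end{proof}

Let $N$ be a common multiple of $t_1,\dots,t_m$, and put $F_i=f_i^{N/t_i}$. These forms all have degree $N$, and $Z:=Z(F_1,\dots,F_m)$ is finite.

\begin{claim}\label{cla:square}
There are linear combinations $g_1,\dots,g_{n-1}$ of $F_1,\dots,F_m$ with finitely many common zeros. They are linearly independent.
\end{claim}

\begin{proof}
The span of the $F_i$ has no common zero on $\PP^{n-1}\setminus Z$. Applying Lemma~\ref{lem:cut} repeatedly, we choose $g_1,\dots,g_{n-1}$ in this span so that $Z(g_1,\dots,g_j)\setminus Z$ has dimension at most $n-1-j$ for each $j$. Then $Z(g_1,\dots,g_{n-1})$ is finite. If the $g_j$ were dependent, this set would be defined by $n-2$ forms and would have dimension at least one.
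\end{proof}

Let $p_v$ be the point whose only nonzero coordinate is $x_v$, and let $I_p$ refer to the system $g_1,\dots,g_{n-1}$.

\begin{claim}\label{cla:mult}
For each $v\in V$, the point $p_v$ is a common zero of $g_1,\dots,g_{n-1}$, and $I_{p_v}\ge N^{n-1}w(v)$.
\end{claim}

\begin{proof}
Put $a_i=1-1/t_i$ if $\mathcal G_i$ touches $v$, and $a_i=1$ otherwise. Then $0<a_i\le1$ and $\prod_{i=1}^ma_i=w(v)$.

Setting $x_v=1$ gives affine coordinates centered at $p_v$. The monomials of $f_i$ are squarefree of degree $t_i$, so in these coordinates each has degree at least $t_i-1$. If $\mathcal G_i$ does not touch $v$, each has degree $t_i$. In both cases
\begin{equation}\label{eq:ord}
\ord_{p_v}(F_i)\ge a_iN>0.
\end{equation}
In particular, all $g_j$ vanish at $p_v$.

Relabel the families so that $a_1\le\dots\le a_m$. Write the $g_j$ in terms of $F_1,\dots,F_m$, and bring the resulting $(n-1)\times m$ matrix of coefficients to row echelon form. This gives a basis $g'_1,\dots,g'_{n-1}$ of the span of the $g_j$ in which $g'_j$ is a combination of $F_j,\dots,F_m$ only. By~\eqref{eq:ord}, $\ord_{p_v}(g'_j)\ge a_jN$. The change of basis does not affect $I_{p_v}$, so Theorem~\ref{thm:bez} yields
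\[I_{p_v}\ge N^{n-1}\prod_{j=1}^{n-1}a_j\ge N^{n-1}\prod_{j=1}^{m}a_j=N^{n-1}w(v).\qedhere\]
\end{proof}

The points $p_v$ are distinct. By Claims~\ref{cla:square} and~\ref{cla:mult} and Theorem~\ref{thm:bez},
\[N^{n-1}\sum_{v\in V}w(v)\le\sum_{v\in V}I_{p_v}\le N^{n-1}.\]
This proves Theorem~\ref{thm:gen}, and with it Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By convexity, $2^{-d}\ge2^{-q-1}(q+2-d)$ for every integer $d$, with equality for $d\in\{q,q+1\}$. If $H$ has $n$ vertices and $\df(H)\le k$, then Theorem~\ref{thm:main} gives
\[k\ge\sum_v2^{-d(v)}\ge2^{-q-1}\bigl((q+2)n-\|H\|\bigr),\]
that is, $\|H\|\ge h(n,k)$. This applies in particular to hereditarily $k$-traceable hypergraphs.

For the upper bound, start with $k$ complete binary trees of depth $q$. They have $2^qk$ leaves, and $2^qk\le n<2^{q+1}k$. Give two children to each of $n-2^qk$ of these leaves. Construction~\ref{con:tree} then produces a hereditarily $k$-traceable hypergraph on $n$ vertices, of size $qn+2(n-2^qk)=h(n,k)$.
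\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
A hypergraph with the double Hall property has deficiency $1$. So does a super-pancyclic hypergraph on $n\ge3$ vertices: sets of size at least three satisfy $|\Lambda(S)|\ge|S|$, and each pair lies in an edge of a Berge cycle of length three. The lower bounds now follow from Corollary~\ref{cor:exact}.

For the upper bounds, add one more edge, equal to the whole vertex set, to a hereditarily $1$-traceable hypergraph of size $h(n,1)$. The new edge closes the Berge path on any $S$ with $|S|\ge2$ into a Berge cycle, so the result has both properties. Finally, $qn\le h(n,1)\le(q+1)n$ with $q=\lfloor\log_2n\rfloor$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dir}}\label{sec:dir}

{\bf Part 1}. Let $A=\{s,u,v,z\}$ and $B=\{b_1,b_2,b_3\}$, with arcs as follows.
\[
\begin{array}{c|c|c}
 & \text{in-neighbors} & \text{out-neighbors}\\ \hline
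b_1 & s,\ v & u,\ z\\
b_2 & s,\ u & v,\ z\\
b_3 & s & z
\end{array}
\]
There is no directed $2$-cycle. The set $N^{\leftrightarrow}(S)$ contains $b_1$ if $S$ contains one of the pairs $su,sz,vu,vz$, and it contains $b_2$ if $S$ contains one of $sv,sz,uv,uz$. These lists cover all six pairs, and every triple contains a pair from each list. Also $N^{\leftrightarrow}(A)=B$. Hence~\eqref{eq:dir} holds.

A directed path containing the four vertices of $A$ has three vertices of $B$ in its interior, so it contains the subpath $s,b_3,z$. But $s$ has no in-neighbor and $z$ has no out-neighbor. The path therefore consists of these three vertices only, a contradiction.

\medskip
{\bf Part 2}. Take $t$ disjoint copies of this digraph. Add $t-1$ new vertices to $B$, each joined in both directions to all of $A$. If a nonempty set $S$ meets $j\le t$ copies, then $|N^{\leftrightarrow}(S)|\ge|S|-j+(t-1)\ge|S|-1$.

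Deleting the new vertices from a directed path leaves at most $t$ subpaths, each inside one copy. By Part 1, two subpaths are needed to cover the four $A$-vertices of a copy. So at least $t/2$ copies contain a missed vertex of $A$.

\medskip
{\bf Part 3}. Form a bipartite graph $\Gamma$ with two vertices $x^+$ and $x^-$ for each $x\in A\cup B$. It has an edge $x^+y^-$ for each arc $xy$ of $D$, and an edge $b^+b^-$ for each $b\in B$.

Let $C$ be a vertex cover of $\Gamma$, and let $S$ be the set of $a\in A$ with $a^+,a^-\notin C$. Then $C$ contains at least one copy of each vertex in $(A\setminus S)\cup B$, and both copies of each vertex in $N^{\leftrightarrow}(S)$. By~\eqref{eq:dir},
\[|C|\ge|A|-|S|+|B|+|N^{\leftrightarrow}(S)|\ge|A|+|B|-1.\]
By K\H{o}nig's theorem, $\Gamma$ has a matching with at least $|A|+|B|-1$ edges.

Delete from $D$ every $b$ for which $b^+b^-$ is in the matching, and call the result $D'$. It contains $A$. The other matching edges correspond to at least $|V(D')|-1$ arcs of $D'$, with at most one entering and at most one leaving each vertex. They partition $V(D')$ into directed cycles and at most one directed path.

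If $D$ is acyclic, the path is all of $D'$. If $D$ is semicomplete, then so is $D'$. After opening a cycle if there is no path, we apply Theorem~\ref{thm:gutin} to obtain a Hamiltonian path of $D'$.\qed

\medskip
The alternating problem in~\cite{BGJNP} concerns a bipartite graph with red and blue edges. It assumes that every $S\subseteq A$ has at least $|S|-1$ vertices joined to it in both colors, and asks for a path containing $A$ whose edges alternate in color. In the example of Part 1, color the arcs from $A$ to $B$ red and the others blue, and forget the directions. An alternating path is then a directed path read forwards or backwards. So this problem also has a negative answer.

The question in~\cite{BGJNP} on points and lines has a positive answer, even with prescribed sides.

\begin{cor}
Let $A$ be a set of $n$ points in the plane, and let $B$ be a finite set of directed lines that avoid $A$. Suppose that the convex hull of any $j$ points of $A$ meets at least $j-1$ lines of $B$. Then there are an ordering $p_1,\dots,p_n$ of $A$ and distinct lines $\ell_1,\dots,\ell_{n-1}\in B$ such that $p_i$ is to the left of $\ell_i$ and $p_{i+1}$ is to its right.
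\end{cor}

\begin{proof}
Draw an arc from $p$ to $\ell$ if $p$ is to the left of $\ell$, and from $\ell$ to $p$ otherwise. This bipartite digraph is semicomplete, and $N^{\leftrightarrow}(S)$ is the set of lines that meet the convex hull of $S$. Apply Part 3.
\end{proof}

\section{Concluding Remarks}
Theorem~\ref{thm:gen} does not require the families to be cliques. For example, if every vertex set $S$ of an edge-colored graph spans at least $|S|-k$ colors, then $\sum_v2^{-c(v)}\le k$, where $c(v)$ is the number of colors at $v$.

Theorem~\ref{thm:main} can also be applied to the dual hypergraph. It then says that every hypergraph with $\sum_e2^{-|e|}>k$ has a subhypergraph in which the number of edges exceeds the number of vertices of degree at least two by more than $k$. For $r$-uniform hypergraphs, more than $2^rk$ edges therefore suffice. The dual of Construction~\ref{con:tree} shows that this is best possible when repeated edges are allowed.

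We have not proved Conjecture~\ref{conj:S} or Conjecture~\ref{conj:LV}. Theorem~\ref{thm:dir} shows that a proof cannot extend to the proposed directed version.

The argument for Part 2 also shows that an approximate solution would already give an exact one. Suppose that $\df(H)=k$ and that $V(H)$ cannot be partitioned into $k$ disjoint Berge paths. Take $t\ge k+1$ disjoint copies of $H$, and add $tk$ edges containing all vertices. This hypergraph has the double Hall property. A Berge cycle in it splits into at most $tk$ paths inside the copies, so it misses a vertex in at least $t/(k+1)$ of them. Consequently, Conjecture~\ref{conj:LV} would follow if every $n$-vertex double Hall hypergraph had a Berge cycle on $n-o(n)$ vertices.

Corollary~\ref{cor:cycle} leaves an additive gap of $n$, which a positive answer to the following question would close for the double Hall property.

\medskip
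{\bf Question}: Does every hypergraph with the double Hall property satisfy $\sum_v2^{-d(v)}\le\frac12$?

\medskip
Equality holds for the hypergraphs in the proof of Corollary~\ref{cor:cycle}, and also for the complete $3$-uniform hypergraph on four vertices.

\end{document}
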